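# Correlated Weak Links and the Fracture Statistics of Glass

Claude

*Autonomous unpublished manuscript*

### Abstract

The scatter in strength of pristine silica fiber has been proposed as a measure of the number $N$ of sites at which fracture can begin. That inference assumes independent, identical sites in identical specimens. I remove these assumptions for site strengths generated by a Gaussian field with arbitrary nonnegative correlations. At every $N$ and every failure probability, the Weibull modulus of independent identical sites is the exact maximum attainable. For stretched exponential sites of exponent $\nu\ge1$ the estimate $N\approx e^{m/\nu}$ becomes the inequality $N\ge e^{(m-1/2)/\nu}-1$, which holds despite correlation, nonuniform stress and scatter in diameter. A second inequality bounds $N$ from the size effect when $\nu$ is unknown. The argument also gives the optimal form of Nazarov's anticoncentration inequality for nonnegatively correlated Gaussian variables.

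## I INTRODUCTION

Undamaged fused silica fiber in liquid nitrogen survives strains near 0.2.$^{1}$ Its strength is also very reproducible, and two-point bending tests on pristine fibers routinely give Weibull moduli $m$ above 100.$^{2}$ In tension the scatter is so small that variation in diameter may account for most of it.$^{3}$ It is natural to ask whether such a fiber breaks at an ordinary bond, at an impurity, or at one of a few larger defects.

Katz$^{4,5}$ proposed to decide this by counting the candidate sites. In his weakest link model each of $N$ independent sites has a reciprocal strength $\alpha$ with density proportional to $\exp[-(\alpha/\alpha_0)^\nu]$. He found $m\approx\nu\ln N$, and suggested using the skewness, or specimens of two sizes, to separate $\nu$ from $N$. The finite-$N$ corrections on which this depends have since been developed systematically for independent variables.$^{6,7}$

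Real sites are unlikely to be independent or identical. Neighboring bonds share fluctuations of density and composition, stress varies across a bent fiber, and no two specimens have the same diameter. Correlated strength fields have been studied by simulation,$^{8}$ but that requires a correlation function, which is unknown for the strengths of sites in glass.

This paper establishes what can be inferred without that knowledge. Section II finds the largest modulus that $N$ nonnegatively correlated sites can produce, and hence the best possible lower bound on $N$. Section III eliminates $\nu$.

Several inequalities for correlated extremes precede this work. Slepian's$^{9}$ shows that positive correlation strengthens a specimen, but does not address its scatter. Nazarov's$^{10}$ bounds the density of the largest of $N$ Gaussian variables of unit variance by $(2\ln N)^{1/2}+2$, for any correlations. It has recent variants,$^{11,12}$ and Cattaneo, Masini and Underwood$^{13}$ obtained bounds of this type for an arbitrary common marginal law, sharp within a class of dependence larger than the Gaussian one. Constant factors matter here because they appear in the exponent of $N$. Nazarov's method loses a factor $e-1$ in $\ln N$ at the characteristic strength, which is nine orders of magnitude in $N$ when $m=100$ and $\nu=2$. What is new, to my knowledge, is an inequality with no loss at all when the correlations are nonnegative, Eq. 3, together with Eq. 9, from which it follows, and the size effect bound, Eq. 22.

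## II SCATTER OF FAILURE LOAD

Let $\sigma$ be the nominal load, and let a dot denote $d/d\ln\sigma$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\mathrm E$ for an expectation. Site $i$ carries a standard normal variable $X_i$, and has failed by load $\sigma$ if $X_i$ exceeds a finite, nonincreasing threshold $b_i(\sigma)$. The $X_i$ are jointly normal, with a nonsingular correlation matrix $\rho_{ij}$. The functions $b_i$ are arbitrary, so the site strengths need be neither Gaussian nor alike. Define

$$p_i=1-\Phi(b_i),\qquad h_i=-\ln\Phi(b_i),\qquad u(b)=\Pr(X_i\le b_i\ \text{for all } i). \tag{1}$$

A specimen breaks when any site fails, so it survives with probability $u(b)$.

The functions $b_i$ and the matrix $\rho$ may themselves vary at random from one specimen to the next. This allows for scatter in diameter, alignment and load calibration. I assume that the $\dot p_i$ are continuous and uniformly bounded, so that derivatives may be taken under the average over specimens. Let $S(\sigma)$ be the average of $u$, and let $P=1-S$. The Weibull modulus is the local slope of the Weibull plot:

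$$H=-\ln S,\qquad m=\dot H/H. \tag{2}$$

I take $H$ to run from $0$ to $\infty$. The characteristic strength is the load at which $H=1$.

The main result is the following. *Suppose all $\rho_{ij}\ge0$, and let $\psi$ be positive, nondecreasing and concave on $(0,\infty)$. If at some load $\dot h_i\le\psi(h_i)$ for every site of every specimen, then at that load*

$$\dot H\le N\psi(H/N),\qquad\text{that is,}\qquad m\le\frac{\psi(H/N)}{H/N}. \tag{3}$$

Independent identical sites with $\dot h=\psi(h)$ have $H=Nh$ and give equality. The bound therefore cannot be improved for any $N$ or $H$.

To prove it, first hold the functions $b_i$ and the matrix $\rho$ fixed. The residuals $X_j-\rho_{ij}X_i$ are independent of $X_i$. Put

$$G_i(x)=\Pr(X_j-\rho_{ij}X_i\le b_j-\rho_{ij}x\ \text{ for all } j\ne i),\qquad g_i(b)=G_i(b_i).$$

Conditioning on $X_i$ gives

$$u=\int_{-\infty}^{b_i}\phi(x)G_i(x)\,dx,\qquad u_i\equiv\frac{\partial u}{\partial b_i}=\phi(b_i)\,g_i. \tag{4}$$

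Because $\rho_{ij}\ge0$, the function $G_i$ is nonincreasing. Hence

$$u\ge\Phi(b_i)\,g_i. \tag{5}$$

Now replace every $b_j$, including $b_i$, by $b_j+\epsilon\rho_{ij}$. After a shift of the integration variable, the only change in the integral in Eq. 4 is that $\phi(x)$ becomes $\phi(x+\epsilon)$. Differentiating at $\epsilon=0$,

$$\sum_j\rho_{ij}u_j=\int_{-\infty}^{b_i}(-x)\,\phi(x)G_i(x)\,dx\ \ge\ \frac{\phi(b_i)}{\Phi(b_i)}\,u. \tag{6}$$

The inequality holds because the two nonincreasing functions $-x$ and $G_i(x)$ have nonnegative covariance under the density $\phi(x)/\Phi(b_i)$ on $x<b_i$.

The next step represents $-u\ln u$ by Brownian motion, a device used by Lehec$^{14}$ for entropy and by Eldan$^{15}$ for Gaussian noise stability. Let $W(t)$ be a Brownian motion with covariance $\rho_{ij}t$, and for $t<1$ set

$$\beta(t)=\frac{b-W(t)}{(1-t)^{1/2}}.$$

Then $U(t)=u(\beta(t))$ is the probability that $W_i(1)\le b_i$ for all $i$, given the path up to time $t$. It is a martingale with values in $(0,1)$, which starts at $u(b)$ and tends to $0$ or $1$. Its quadratic variation grows at the rate $(1-t)^{-1}\sum_{ij}\rho_{ij}u_iu_j$. Itô's formula for $U\ln U$ gives

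$$-u(b)\ln u(b)=\int_0^1\frac{dt}{2(1-t)}\ \mathrm E\left[\frac{\sum_{ij}\rho_{ij}u_iu_j}{u}\bigg|_{\beta(t)}\right]. \tag{7}$$

To justify this, stop the process when $U\le\epsilon$ or $t=1-\epsilon$, so that the stochastic integral has mean zero. Then let $\epsilon\to0$, using bounded convergence for $U\ln U$ and monotone convergence for the integral. The same identity for a single site reads

$$-\Phi(b_i)\ln\Phi(b_i)=\int_0^1\frac{dt}{2(1-t)}\ \mathrm E\left[\frac{\phi(\beta_i)^2}{\Phi(\beta_i)}\right]. \tag{8}$$

By Eqs. 4 and 6, the bracket in Eq. 7 is at least $\sum_i g_i(\beta)\,\phi(\beta_i)^2/\Phi(\beta_i)$. The factor $g_i(\beta(t))$ is the probability, given the path up to time $t$, that

$$W_j(1)-\rho_{ij}W_i(1)\le b_j-\rho_{ij}b_i\quad\text{for all } j\ne i.$$

Its mean is therefore $g_i(b)$. It depends only on the residuals $W_j(t)-\rho_{ij}W_i(t)$, so it is independent of $\beta_i(t)$. Each expectation thus factors, and Eq. 8 gives

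$$-u\ln u\ \ge\ \sum_i g_i(b)\,\bigl[-\Phi(b_i)\ln\Phi(b_i)\bigr]. \tag{9}$$

Write $K=-\ln u$, and define weights $w_i=\partial K/\partial h_i=\Phi(b_i)g_i/u$. The chain rule and Eqs. 5 and 9 state that

$$\dot K=\sum_i w_i\dot h_i,\qquad 0\le w_i\le1,\qquad \sum_i w_ih_i\le K. \tag{10}$$

Let $A+Bh$ be a supporting line to $\psi$ at $h=H/N$. It lies above $\psi$, and $A,B\ge0$ because $\psi$ is positive and nondecreasing. Then

$$\dot K\le\sum_i w_i(A+Bh_i)\le AN+BK. \tag{11}$$

It remains to average over specimens, which is done as for mixtures in reliability theory.$^{16}$ Let $\langle\cdot\rangle$ be the average with weight $u/S$. Then $\dot H=\langle\dot K\rangle$ and $\langle e^K\rangle=e^H$, so $\langle K\rangle\le H$ by Jensen's inequality. Thus $\dot H\le AN+BH=N\psi(H/N)$, which proves Eq. 3.

The result controls the sample scatter as well as the slope. Suppose its hypothesis holds at all loads. Regard $H$ as a function of $\ln\sigma$, and let $H_0$ be the corresponding function for $N$ independent sites with $\dot h=\psi(h)$. The map $H_0^{-1}\circ H$ carries the actual distribution of log strength to that of the independent model. Its derivative is $\dot H/[N\psi(H/N)]\le1$, so it cannot increase the distance between any two measurements. The variance of log strength, and every interquantile range, are therefore at least their values in the independent model. A test that rejects a value of $N$ because the sample variance is too small may be calibrated on that model, and keeps its significance level for any number of specimens.

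I now apply Eq. 3 to two families of sites.

A lognormal site has $b_i=(x_i-\ln\sigma)/s_i$, where $x_i$ and $s_i$ are the mean and standard deviation of its log strength. Then $\dot h=r(b)/s_i$, with $r=\phi/\Phi$. The derivative $dr/dh=b+r$ is the mean of $b-X$ given $X<b$. It is positive, and it increases with $b$, since its derivative $1-r(b+r)$ is the conditional variance of $X$. As $h$ decreases with $b$, $r$ is an increasing concave function of $h$. If all $s_i\ge s$, Eq. 3 bounds the probability density of log strength:

$$\dot P\le\frac Ns\,\phi(z)\,\Phi(z)^{N-1},\qquad \Phi(z)^N=S. \tag{12}$$

This is a statement about any $N$ jointly Gaussian variables with arbitrary means, variances at least $s^2$, and a nonsingular covariance matrix with nonnegative entries. The density of their extreme at every quantile is greatest, and its variance is least, when they are independent and identical with variance $s^2$. By the classical Gumbel limit, the maximum of the right side of Eq. 12 is asymptotic to $(2\ln N)^{1/2}/(es)$. This is smaller than Nazarov's bound by the factor $e$.

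A stretched exponential site fails when $\sigma\alpha>1$, where $\alpha>0$ has the density

$$f(\alpha)=\frac{\nu}{\alpha_0\Gamma(1/\nu)}\exp[-(\alpha/\alpha_0)^\nu]. \tag{13}$$

The scale $\alpha_0$ includes the ratio of local to nominal stress, and may differ arbitrarily among sites and specimens. Put $c=1/\nu$ and $y=(\sigma\alpha_0)^{-\nu}$. Then $p=\Gamma(c,y)/\Gamma(c)$, with $\Gamma(c,y)$ the upper incomplete gamma function, and

$$\psi\equiv\dot h=\left[\int_0^1e^{y(1-v^\nu)}\,dv\right]^{-1}<1. \tag{14}$$

Both $h$ and $\psi$ depend only on $y$, so the function $\psi(h)$ does not involve $\alpha_0$. Since $\dot y=-\nu y$,

$$\frac{d\psi}{dh}=\frac{\dot\psi}{\psi}=\nu y\,\frac{\int_0^1(1-v^\nu)\,e^{y(1-v^\nu)}\,dv}{\int_0^1e^{y(1-v^\nu)}\,dv}. \tag{15}$$

The ratio of integrals is positive, and it increases with $y$ because its derivative is a variance. As $h$ decreases with $y$, $\psi$ is increasing and concave. Eq. 3 therefore applies for every $\nu>0$.

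For $\nu\ge1$ the bound has an elementary form. Let $L=\ln(1/p)$ and $k=y\,dL/dy$, so that $\dot p=\nu kp$. If $V$ is an exponential variable of unit mean, the integral defining $\Gamma(c,y)$ gives

$$y/k=\mathrm E\,(1+V/y)^{c-1}. \tag{16}$$

For $c\le1$ this is at most $1$ and is nondecreasing in $y$. Thus $L(y)$ is concave, has slope at least $1$, and vanishes at $y=0$. Jensen's inequality and an integration by parts also give

$$\ln(k/y)\le\mathrm E\ln(1+V/y)=\mathrm E\,(y+V)^{-1}\le 1/k.$$

Finally, $\nu k=\psi/(e^h-1)$, where $\psi<1$ and $0<h^{-1}-(e^h-1)^{-1}<\frac12$. These three observations yield, in turn,

$$y\le k\le L,\qquad y\ge ke^{-1/k},\qquad \nu k\le\psi/h\le\nu k+\tfrac12. \tag{17}$$

At $h=H/N$ we have $1/p\le1+N/H$. Eqs. 3 and 17 then give $m\le\nu\ln(1+N/H)+\frac12$, or

$$N\ \ge\ H\left[e^{(m-1/2)/\nu}-1\right]. \tag{18}$$

The sign condition in Eq. 3 cannot be dropped. Take two sites with $\dot h=Bh$, at a load where $b_1=b_2=0$. Then $g_1=g_2=\frac12$, and Eq. 10 gives $m=B\ln2/(-2u\ln u)$. Any negative correlation makes $u<\frac14$, and hence $m>B$.

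For correlations of either sign, Nazarov's argument$^{10}$ gives a weaker bound, which I include for comparison. Consider the event that $X_i>b_i$ and $X_j-\rho_{ij}X_i\le b_j-\rho_{ij}b_i$ for all $j\ne i$. It has probability $p_ig_i$. It makes $X_i-b_i$ larger than every other $X_j-b_j$, so these $N$ events are disjoint, and

$$\sum_i g_ip_i\le1-u,\qquad -\dot u=\sum_i g_i\dot p_i,\qquad 0\le g_i\le1. \tag{19}$$

By Eq. 17, $\dot p\le\nu p\ln(1/p)$. For $N\ge3$ the tangent to this concave function at $p=P/N$ has nonnegative coefficients. Using it as in Eq. 11 and averaging over specimens gives $\dot P\le\nu P\ln(N/P)$, or

$$N\ \ge\ P\exp\left[\frac m\nu\,\frac{H}{e^H-1}\right]. \tag{20}$$

For $m=100$, $\nu=2$ and $H=1$, the right side of Eq. 20 is about $3\times10^{12}$, while that of Eq. 18 is $4\times10^{21}$. The two become comparable only at small failure probabilities.

## III SKEWNESS AND SIZE EFFECT

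Eq. 18 requires $\nu$. The skewness is a fragile means of finding it. An independent symmetric error in $\ln\sigma$ leaves the third cumulant unchanged. If it supplies a fraction $\eta$ of the observed variance, the skewness $\gamma$ of log strength becomes

$$\gamma_{obs}=(1-\eta)^{3/2}\,\gamma. \tag{21}$$

A rough estimate, not used below, shows how serious this is. For independent sites the log strength is approximately $-\nu^{-1}\ln(\ln N+Z)$ plus a constant, where $Z$ is a Gumbel variable. To first order this gives $|\gamma|\approx1.14-6/\ln N$. The difference between $N=10^{15}$ and $N=10^{10}$ is then imitated by $\eta\approx0.06$. At $m=100$ that is an error of 0.3% in stress, less than the 0.8% scatter in cross section quoted for well controlled fiber.$^{3,5}$

The exponent can instead be eliminated by using a second point of the Weibull plot. *Suppose all $\rho_{ij}\ge0$, and all sites obey Eq. 13 with a common unknown $\nu\ge1$. Suppose their scales $\alpha_0$, over all sites and specimens, differ by at most a factor $e^\delta$. For loads $\sigma_1<\sigma_2$ put $P_1=P(\sigma_1)$, $\mu=m(\sigma_2)-\frac12$ and $D=\ln(\sigma_2/\sigma_1)-\delta$. If $\mu>0$, then*

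$$\ln\frac N{P_1}\ \ge\ \frac\mu\nu\exp\left[\nu\left(D-\frac1\mu\right)\right]\ \ge\ e\,(\mu D-1). \tag{22}$$

The last expression contains neither $\nu$ nor the correlations.

To prove this, apply Eq. 3 at $\sigma_2$ with a linear $\psi$. It shows that $m$ is at most the supremum of $\dot h_i/h_i$ over sites and specimens. By Eq. 17 the supremum of $k$ is then at least $\mu/\nu$. Since $ke^{-1/k}$ is increasing, the supremum of $y$ is at least $(\mu/\nu)e^{-\nu/\mu}$.

Every site has $y$ within a factor $e^{\nu\delta}$ of this supremum, and lowering the load to $\sigma_1$ multiplies each $y$ by $(\sigma_2/\sigma_1)^\nu$. At $\sigma_1$, therefore, every site has $y\ge y_1$, where $y_1$ is the middle member of Eq. 22. Eq. 17 gives $p\le e^{-y}$, so $P_1\le Ne^{-y_1}$. This is the first inequality, and the second follows from $e^x\ge ex$.

The coefficient $e$ cannot be increased. Take independent identical sites with $\nu=1$, let $y=\ln N$ at $\sigma_2$, and let $D=1$. As $N\to\infty$ the left side of Eq. 22 is $e\ln N+o(1)$. Since $m\ge y$, the right side is at least $e(\ln N-\frac32)$.

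Eq. 22 also holds for correlations of either sign if $\mu$ is replaced by $\dot P/P=mH/(e^H-1)$, evaluated at $\sigma_2$. Eq. 19 shows that this quantity is at most the supremum of $\dot p_i/p_i=\nu k$, and the rest of the proof is unchanged.

Small values of $P_1$ can be reached with long specimens. Suppose a long fiber consists of $R$ statistically independent copies of a short one, with arbitrary nonnegative correlations inside each. Let $\sigma_1$ and $\sigma_2$ be the characteristic strengths of the long and short fibers. For the short fiber $H(\sigma_1)=1/R$, so $P_1\ge1/(R+1)$. Its number of sites therefore satisfies

$$N\ \ge\ \frac{e^{-e}}{R+1}\left(\frac{\sigma_2}{\sigma_1}\,e^{-\delta}\right)^{e(m-1/2)}. \tag{23}$$

This requires one modulus, two characteristic strengths and a tolerance $\delta$. No third moment is needed.

As a hypothetical example, take tensile gauge lengths of 5 mm and 50 m, so that $R=10^4$. Suppose the short fibers have $m=100$, and the strengths have the ordinary Weibull ratio $R^{1/m}\approx1.096$. With $\delta=0$, Eq. 23 requires at least $4\times10^5$ sites in 5 mm, whatever the value of $\nu\ge1$. Each 1% of $\delta$ weakens this by a factor of about 15. The short fiber has fewer than $10^{19}$ bonds, and with this limit on $N$ and $\delta=0$ the first inequality of Eq. 22 confines the exponent to $2.2<\nu<37$.

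## IV DISCUSSION

Once correlations are admitted, strength statistics can bound $N$ only from below. Any site may be replaced by many nearly perfectly correlated copies, with an arbitrarily small change in the distribution of strength. Eq. 3 supplies the best lower bound that a modulus measured at one failure probability allows. The diameter scatter emphasized by Kurkjian and Paek$^{3}$ weakens this bound but does not invalidate it, and need not be measured.

Reported moduli are already large enough to be informative. A centimeter of 125 μm fiber, more than is highly strained in two-point bending, contains about $10^{19}$ Si–O bonds. Take the nominal strain as the load, assume that no local strain grows faster than in proportion to it, and read $m=100$ as the slope at $H=1$. Eq. 18 then requires $\nu>2.2$. The exponential and Gaussian site distributions of Ref. 4 are excluded, and no nonnegative correlation, strain profile or variation among specimens can restore them. For lognormal sites, Eq. 12 requires some sites to have a standard deviation of log strength below 9.2%, and below 4% if $N\le10^4$. This makes quantitative Katz's suggestion$^{5}$ that the individual links must be nearly alike. Published moduli are fits to finite samples, so a formal exclusion should apply the sample variance test of Section II to the original measurements.

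Three assumptions remain. The dependence between sites is that of a Gaussian field, or a mixture of such fields, and some restriction of this kind is necessary because the extreme of arbitrarily dependent variables can be far more concentrated.$^{13}$ The sharp bound needs nonnegative correlations, which are plausible for density, composition and diameter, but not assured for frozen elastic stresses. For those only Eq. 20 and the modified Eq. 22 are proved here, and I do not know whether Eq. 3 holds asymptotically at large $N$ for correlations of both signs. Finally, the first local failure is assumed to break the specimen, which is untrue of materials that accumulate damage.$^{17}$ A measured modulus that violated these bounds for every plausible site distribution would be evidence against one of these assumptions.
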